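\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}

\newtheorem{satz}{Theorem}[section]
\newtheorem{cor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{defi}[satz]{Definition}
\newtheorem{bsp}[satz]{Example}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}

\title[Superoscillations and the nonlinear Schr\"odinger equation]{\bf Persistence and breakdown of superoscillations \\ under the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Superoscillations are known to survive the linear Schr\"odinger evolution for many potentials. We study the same question for the cubic nonlinear Schr\"odinger equation on the line and find that the answer depends on the sign of the coupling. In the defocusing case no superoscillating sequence survives: the mass of the solutions in any interval, integrated over an arbitrarily short initial time, tends to infinity. In the focusing case the standard superoscillating sequence survives for all times and every coupling strength, although its amplitude is exponentially large. The same holds for Berry's $\sinc$-functions and for every sequence whose first four derivatives are bounded pointwise by a fixed multiple of $1+|F_n|$. This condition cannot be omitted, since changing one factor in the standard sequence leads to immediate breakdown.
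\end{abstract}

\maketitle

\noindent AMS Classification 35Q55, 37K15, 34B20, 42A65.

\noindent Keywords: Superoscillations, nonlinear Schr\"odinger equation, Weyl functions, observability.

\section{Introduction}

A band-limited function may oscillate, on a long interval, faster than all the plane waves it is made of. Such superoscillations arise from weak measurements in quantum mechanics \cite{AAV88} and are used in optics to go beyond the diffraction limit \cite{Be19}. The standard example is
\begin{equation}\label{Eq_Standard}
F_n(z)=\Big(\cos\frac zn+ia\sin\frac zn\Big)^n,\quad a>1,
\end{equation}
which has frequencies $1-\frac{2j}n\in[-1,1]$ and converges to $e^{iaz}$. The price for this is the amplitude $|F_n(\frac{\pi n}2)|=a^n$. We use the general notion introduced by J.~Behrndt, F.~Colombo, P.~Schlosser and D.C.~Struppa in \cite{BCSS23}.

\begin{defi}\label{defi_Super}
Let $k_0>0$ and let $\mu_n$ be complex Borel measures on $[-k_0,k_0]$. The functions
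\begin{equation}\label{Eq_Bandlimited}
F_n(z)=\int_{-k_0}^{k_0}e^{ikz}d\mu_n(k),\quad z\in\C,
\end{equation}
are superoscillating with limit $e^{iaz}$, where $a\in\R\setminus[-k_0,k_0]$, if they converge to $e^{iaz}$ in $\mathcal A_1(\C)$, that is, if $\sup_{z\in\C}|F_n(z)-e^{iaz}|e^{-B|z|}\to0$ for some $B\geq0$.
\end{defi}

Much of the mathematical theory goes back to Y.~Aharonov's question whether superoscillations persist under the Schr\"odinger evolution: do the solutions with initial values $F_n$ converge to the solution with initial value $e^{iax}$? The answer is positive for the free particle \cite{ACSST13,ACSST17}, for the harmonic oscillator up to its singular times \cite{BCSS14}, for point interactions \cite{ABCS20}, and for potentials whose Green's function has a suitable holomorphic extension \cite{ABCS22,S22}. These results rest on superposition. It allows one to treat each plane wave in \eqref{Eq_Bandlimited} separately, and it makes the amplitude of $F_n$ irrelevant.

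\medskip

The aim of this paper is to study Aharonov's question when superposition is not available. We consider the basic model for light in a Kerr medium and for condensates,
\begin{equation}\label{Eq_NLS}
i\frac{\partial}{\partial t}\Psi=-\frac{\partial^2}{\partial x^2}\Psi+\lambda|\Psi|^2\Psi,\qquad\Psi(0,x)=F(x),\quad x\in\R.
\end{equation}
It is called focusing for $\lambda<0$ and defocusing for $\lambda>0$. The initial value $e^{iax}$ leads to the solution $e^{iax-i(a^2+\lambda)t}$. For the data \eqref{Eq_Standard} the effective potential $\lambda|\Psi|^2$ has size $a^{2n}$, so the problem is not perturbative, however small $\lambda\neq0$ is. We are not aware of earlier results on it.

\begin{defi}
Let $J$ be a compact interval. A solution $\Psi\in C^1(J\times\R)$ of \eqref{Eq_NLS} is called regular on $J$ if $\partial_x^k\Psi$ is continuous and bounded on $J\times\R$ for $k=0,\dots,3$.
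\end{defi}

For both signs of $\lambda$, the equation is globally well posed in $H^4$ on the line and on the circle; see, e.g., \cite{T06}. On bounded sets of data and bounded time intervals, the solutions are bounded in $H^4$ and depend Lipschitz continuously on the data in $L^2$. In particular, periodic or square integrable functions of the form \eqref{Eq_Bandlimited} have solutions which are regular on every $J$. This covers all examples below.

\medskip

The Cauchy problem for general bounded data was investigated in \cite{DSS20}. Global flows were recently constructed by S.~Kotani, Y.~Wang, J.~Xu and S.~Zhang \cite{KWXZ26} and, for $\lambda>0$ and all data in the modulation space $M^{\infty,1}(\R)$, by F.~Klaus \cite{K26}. This space contains every function \eqref{Eq_Bandlimited}. Our proofs do not use these existence theorems. Stability on fixed spatial windows is proved in \cite[Proposition 45 and Corollary 46]{KWXZ26} under a uniform $W^{5,\infty}$ bound on the data, which no superoscillating sequence satisfies. The following condition replaces such a bound and puts no restriction on the amplitudes.

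\begin{defi}\label{defi_Tame}
A function $F\in C^4$ is called $\beta$-tame on an interval if it satisfies there
\begin{equation}\label{Eq_Tame}
|F^{(k)}(x)|\leq\beta\big(1+|F(x)|\big),\quad k=1,\dots,4.
\end{equation}
A sequence is called tame if all its elements are $\beta$-tame on $\R$ with the same $\beta$.
\end{defi}

Our main results are the following.

\begin{enumerate}
\item[(i)] For $\lambda<0$, tame superoscillating sequences persist for all times (Theorem~\ref{satz_Focusing} and Corollary~\ref{cor_Focusing}). This applies to \eqref{Eq_Standard}, to the $\sinc$-functions of M.V.~Berry \cite{B16}, and to the interpolating sequences of \cite[Corollary 4.2]{BCSS23} with equidistant frequencies.
\item[(ii)] For $\lambda<0$ there are superoscillating sequences which break down at once. It suffices to replace one of the $n$ factors in \eqref{Eq_Standard} by $\cos\frac zn$ (Theorem~\ref{satz_Zero}).
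\item[(iii)] For $\lambda>0$, every superoscillating sequence breaks down at once (Corollary~\ref{cor_Defocusing}). This follows from the inequality
\begin{equation*}
\int_\R\frac{|F(x)|}{1+x^4}dx\leq C\bigg(\frac1T+\int_0^T\!\!\int_I|\Psi(t,x)|^2dx\,dt\bigg),\quad0<T\leq1,
\end{equation*}
for band-limited data and an arbitrary interval $I$ (Theorem~\ref{satz_Observability}). For \eqref{Eq_Standard} the breakdown occurs by a time of order $n^4a^{-n}$, and we determine the exact exponential growth rate of the solutions (Corollary~\ref{cor_Standard}).
\end{enumerate}

Heuristically, repulsion converts the large amplitude into a large velocity, whereas attraction binds it in slow solitons, unless a zero of $F_n$ releases fast radiation. We do not obtain a necessary and sufficient condition for persistence in the focusing case, and our proofs use the integrability of \eqref{Eq_NLS}.

\medskip

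Section~\ref{sec_Weyl} contains estimates for the Weyl functions of the Zakharov--Shabat system. The results (i), (ii) and (iii) are proved in Sections~\ref{sec_Focusing}, \ref{sec_Zero} and \ref{sec_Defocusing}, respectively. Two technical lemmas are deferred to the appendix.

\section{Weyl functions of the Zakharov--Shabat system}\label{sec_Weyl}

From now on let $\lambda\neq0$, $\kappa\coloneqq\sgn\lambda$ and $q\coloneqq\sqrt{|\lambda|/2}\,\Psi$, so that
\begin{equation}\label{Eq_q}
iq_t=-q_{xx}+2\kappa|q|^2q.
\end{equation}
We write $\zeta=\xi+i\eta$ and $\sigma_3=\operatorname{diag}(1,-1)$. By \cite{ZS72}, \eqref{Eq_q} is the compatibility condition of the equations $v_x=Uv$ and $v_t=Vv$, where
\begin{equation}\label{Eq_Lax}
U=\begin{pmatrix}-i\zeta&q\\ \kappa\overline q&i\zeta\end{pmatrix},\qquad
V=\begin{pmatrix}-2i\zeta^2-i\kappa|q|^2&2\zeta q+iq_x\\ \kappa(2\zeta\overline q-i\overline q_x)&2i\zeta^2+i\kappa|q|^2\end{pmatrix}.
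\end{equation}
For a regular solution $q$ let $\Phi^q(t,x,\zeta)$ be the common matrix solution with $\Phi^q(0,0,\zeta)=I$. It has determinant $1$ and is entire in $\zeta$, with $\|\Phi^q\|\leq e^{C(1+|\zeta|^2)}$ for bounded $(t,x)$. For $\kappa=-1$ we also have
\begin{equation}\label{Eq_Symmetry}
\Phi^q(t,x,\overline\zeta)^*=\Phi^q(t,x,\zeta)^{-1}.
\end{equation}

Consider $v'=Uv$ with a continuous function $u(x)$ in place of $q$. A solution $v\neq0$ which is square integrable near $\pm\infty$ is called a Weyl solution at $\pm\infty$. It is unique up to a factor, because the determinant of two such solutions is both constant and integrable on a half-line. The Weyl functions are $m_+^u(x,\zeta)\coloneqq v_1/v_2$ for the Weyl solution at $+\infty$ and $m_-^u(x,\zeta)\coloneqq v_2/v_1$ for the one at $-\infty$. For any solution, $m=v_1/v_2$ satisfies
\begin{equation}\label{Eq_Riccati}
m'=-2i\zeta m+u-\kappa\overline um^2,\qquad(\log v_2)'=i\zeta+\kappa\overline um.
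\end{equation}
If $v(t,x)$ solves both equations for a regular $q$ and is a Weyl solution for $t=0$, then it is a Weyl solution for every $t$, since $V$ is bounded. The evolution of Weyl functions is a classical tool for non-decaying data; see, e.g., \cite{Ko18,Sa15}.

\medskip

In the rest of this section $\kappa=-1$. Then $m_-^u(x,\zeta)=m_+^{\check u}(-x,\zeta)$ with $\check u(x)=\overline{u(-x)}$, so it suffices to give the proofs for $m_+$. The first lemma is a standard high energy expansion, in a region which approaches the real axis.

\begin{lem}\label{lem_Bounded}
Let $u\in C^3(\R)$ and $|u^{(k)}|\leq M$ for $k=0,\dots,3$. There are $R_0$ and $C$, depending only on $M$, such that for $|\zeta|>R_0$ and $\eta|\zeta|>1$ the functions $m_\pm^u$ exist, are holomorphic in $\zeta$, and satisfy
\begin{equation}\label{Eq_Asymptotics}
\Big|m_+^u(x,\zeta)-\frac{u(x)}{2i\zeta}\Big|+\Big|m_-^u(x,\zeta)-\frac{\overline{u(x)}}{2i\zeta}\Big|\leq\frac C{|\zeta|^2}.
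\end{equation}
The Weyl solutions $v_\pm$ satisfy $(\log|v_{+,2}|)'\leq-\frac\eta2$ and $(\log|v_{-,1}|)'\geq\frac\eta2$.
\end{lem}

\begin{proof}
The function
\begin{equation*}
\widehat m\coloneqq\frac u{2i\zeta}-\frac{u'}{(2i\zeta)^2}+\frac{u''+|u|^2u}{(2i\zeta)^3}
\end{equation*}
solves the Riccati equation in \eqref{Eq_Riccati} up to an error $f$ with $|f|\leq C_0|\zeta|^{-3}$. For an exact solution $m$, the difference $e=m-\widehat m$ thus satisfies $e'=(-2i\zeta+\overline u(m+\widehat m))e+f$. Note that $\Re\frac1{2i\zeta}=-\frac\eta{2|\zeta|^2}$ and $|\zeta|^{-2}<\frac\eta{|\zeta|}$. Hence, as long as $|e|\leq C_0|\zeta|^{-2}$,
\begin{equation*}
|\Re(\overline um)|+|\Re(\overline u\widehat m)|\leq\frac{C\eta}{|\zeta|}\leq\frac\eta2
\end{equation*}
for large $R_0$. On the circle $|e|=C_0|\zeta|^{-2}$ we obtain $|e|'\geq\eta|e|-C_0|\zeta|^{-3}>0$. Therefore the solution with $e(y)=0$ stays in this disc for all $x\leq y$. Every limit point as $y\to\infty$ is a solution on $\R$ with values in the disc, and \eqref{Eq_Riccati} gives $(\log|v_2|)'\leq-\frac\eta2$. So it comes from a Weyl solution and is unique. Holomorphy follows from Vitali's theorem.
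\end{proof}

For a regular solution $q$ and $u=q(0,\cdot)$ we put $\theta\coloneqq\zeta x+2\zeta^2t$ and
\begin{equation}\label{Eq_WN}
W^q(\zeta)\coloneqq\begin{pmatrix}1&m_+^u(0,\zeta)\\ m_-^u(0,\zeta)&1\end{pmatrix},\qquad N^q(t,x,\zeta)\coloneqq\Phi^q(t,x,\zeta)W^q(\zeta)e^{i\theta\sigma_3}.
\end{equation}

\begin{cor}\label{cor_N}
Let $q$ be regular on $[-T,T]$, with $|\partial_x^kq|\leq M$ for $k=0,\dots,3$. For $|t|\leq T$, $|x|\leq X$ and $\zeta$ as in Lemma~\ref{lem_Bounded} one has, with $C=C(M,T,X)$,
\begin{equation*}
\|N^q-I\|\leq\frac C{|\zeta|},\qquad\Big|N^q_{12}-\frac{q(t,x)}{2i\zeta}\Big|\leq\frac C{|\zeta|^2}.
\end{equation*}
\end{cor}

\begin{proof}
The second column $v$ of $\Phi^qW^q$ is a Weyl solution at $+\infty$ for every $t$. By \eqref{Eq_Asymptotics},
\begin{align*}
\partial_x\log v_2&=i\zeta-\overline qm_+=i\zeta+O(|\zeta|^{-1}),\\
\partial_t\log v_2&=2i\zeta^2-i|q|^2-(2\zeta\overline q-i\overline q_x)m_+=2i\zeta^2+O(|\zeta|^{-1}).
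\end{align*}
Hence $v_2=e^{i\theta}(1+O(|\zeta|^{-1}))$, and $v_1=m_+v_2$. The first column is treated in the same way.
\end{proof}

The next lemma is the key to the focusing case. It provides Weyl functions outside a neighbourhood of the two coordinate axes which does not depend on the amplitude of $u$. Related phenomena are the purely imaginary eigenvalues of single-lobe potentials \cite{KS02} and the concentration of the semiclassical periodic spectrum on a cross \cite{BOT20}.

\begin{lem}\label{lem_Tame}
For every $\beta$ there is $K\geq1$ with the following properties. Let $u$ be bounded and $\beta$-tame on $\R$, and put $\Lambda\coloneqq(\xi^2+|u|^2)^{1/2}$. Then $m_\pm^u$ exist and are holomorphic in
\begin{equation*}
\Omega_K\coloneqq\{\zeta\in\C:|\xi|>K,\ |\xi|\eta>1\},
\end{equation*}
and the Weyl solution at $+\infty$ satisfies
\begin{equation}\label{Eq_Weighted}
\int_x^\infty\Lambda^{-1}|v|^2dy\leq2|v(x)|^2,\quad x\in\R.
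\end{equation}
At every point $x$ with $|u(x)|\leq M$ one has $|m_\pm^u(x,\zeta)|\leq C$, and \eqref{Eq_Asymptotics} holds there if $\eta\leq\frac{|\xi|}2$. The constant $C$ depends only on $\beta$ and $M$.
\end{lem}

\begin{proof}
Let $P$ and $E$ be the matrices from Lemma~\ref{lem_Adiabatic}, and let $H(x)\coloneqq P(x,\xi)$, taken at the real point $\xi$. This matrix is Hermitian and traceless, and $E_{11}(x,\xi)=|\xi|/\Lambda$. If $K=K(\beta)$ is large, \eqref{Eq_Adiabatic} gives for $|\xi|>K$
\begin{equation*}
\|H\|\leq2,\qquad H_{11}\geq\frac{3|\xi|}{4\Lambda},\qquad\|H'-[U(\xi),H]\|\leq\frac1{2\Lambda}.
\end{equation*}
We have $U(\zeta)=U(\xi)+\eta\sigma_3$, where $U(\xi)$ is skew-Hermitian, and $\sigma_3H+H\sigma_3=2H_{11}I$. Hence for $\zeta\in\Omega_K$ every solution of $v'=U(\zeta)v$ satisfies
\begin{equation}\label{Eq_Monotone}
(v^*Hv)'=v^*\big(H'-[U(\xi),H]\big)v+2\eta H_{11}|v|^2\geq\Lambda^{-1}|v|^2.
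\end{equation}
For the solution with $v(y)=(0,1)^\top$ we have $v^*Hv<0$ at $y$, and hence at all $x\leq y$. It follows that $\int_x^y\Lambda^{-1}|v|^2\leq2|v(x)|^2$, that $v_2(x)\neq0$, and that $m=v_1/v_2$ satisfies $H_{11}(|m|^2-1)\leq4|m|$. Consequently
\begin{equation*}
|m(x)|\leq1+\frac4{H_{11}(x)}\leq7+6|u(x)|.
\end{equation*}
After normalizing $v_2(0)=1$, every limit point as $y\to\infty$ satisfies this bound and \eqref{Eq_Weighted}. Since $\Lambda$ is bounded, it is a Weyl solution. Uniqueness and Vitali's theorem give the holomorphy of $m_+^u$.

\medskip

Now let $\eta\leq\frac{|\xi|}2$ and take $P=P(x,\zeta)$ at the complex point $\zeta$. Since $\tr U=0$,
\begin{equation*}
\big(\det(v,Pv)\big)'=\det\big(v,(P'-[U,P])v\big).
\end{equation*}
For the Weyl solution, $\det(v,Pv)$ tends to zero along a sequence of points going to $+\infty$. Thus \eqref{Eq_Adiabatic} and \eqref{Eq_Weighted} yield
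\begin{equation*}
|\det(v,Pv)(x)|\leq C\int_x^\infty\Lambda^{-3}|v|^2dy\leq C|\zeta|^{-2}|v(x)|^2.
\end{equation*}
At a point with $|u|\leq M$, \eqref{Eq_Adiabatic} and the definition of $E$ show that
\begin{equation*}
P=\begin{pmatrix}1&iu/\zeta\\-i\overline u/\zeta&-1\end{pmatrix}+O(|\zeta|^{-2}).
\end{equation*}
Taking $v(x)=(m,1)^\top$ we find $2m+\frac{iu}\zeta+\frac{i\overline um^2}\zeta=O(|\zeta|^{-2})$. As $m$ is bounded, this gives first $m=O(|\zeta|^{-1})$ and then \eqref{Eq_Asymptotics}.
\end{proof}

\section{Persistence of superoscillations in the focusing case}\label{sec_Focusing}

In this section we show that, along tame sequences, the focusing flow is continuous with respect to locally uniform convergence. The solutions are compared with those for truncated data by means of a $\dbar$-problem in the sense of R.~Beals and R.~Coifman \cite{BC86}. The idea of keeping the entire solution $\Phi^q$ in the part of the plane which contains the spectrum is taken from the robust inverse scattering transform of D.~Bilman and P.D.~Miller \cite{BM19}. The new point is that, by Lemma~\ref{lem_Tame}, this part can be chosen independently of the amplitudes.

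\begin{satz}\label{satz_Focusing}
Let $\lambda<0$ and $T>0$. Let $(F_n)_n$ be a tame sequence which converges locally uniformly on $\R$ to a function $F\in C^4(\R)$ with bounded derivatives of order $0,\dots,4$. If $\Psi_n$ and $\Psi$ are regular solutions of \eqref{Eq_NLS} on $[-T,T]$ with initial values $F_n$ and $F$, then $\Psi_n\to\Psi$ uniformly on compact subsets of $[-T,T]\times\R$.
\end{satz}

\begin{proof}
We pass to the solutions $q_n$ of \eqref{Eq_q}. Their initial values $u_n$ are bounded functions, are $\beta$-tame for some $\beta$, and converge locally uniformly to a bounded function. It suffices to prove the following for every sequence with these properties:
\begin{equation}\label{Eq_Claim}
q_n(t_n,x_n)\text{ converges whenever }(t_n,x_n)\text{ converges in }[-T,T]\times\R.
\end{equation}
Indeed, otherwise $|\Psi_n-\Psi|(t_n,x_n)\geq\varepsilon$ along a subsequence and at convergent points. This contradicts \eqref{Eq_Claim} for the sequence in which these $\Psi_n$ alternate with $\Psi$, each point being used twice.

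\medskip

\noindent\textit{Step 1: Comparison solutions.} Choose $X\geq1$ with $|x_n|\leq X$, take $K$ from Lemma~\ref{lem_Tame}, and put
\begin{equation*}
L\coloneqq4X+32KT.
\end{equation*}
Fix $\omega\in C_c^\infty(\R)$ with $\omega=1$ on $[-L,L]$, and let $p_n$ be the solution of \eqref{Eq_q} with initial value $\omega u_n$. These data are bounded in $H^4(\R)$ by \eqref{Eq_Tame}, and they converge in $L^2(\R)$. Hence $|\partial_x^kp_n|\leq M$ on $[-T,T]\times\R$ for $k\leq3$, with $M$ independent of $n$. By interpolation, $p_n$ and $\partial_xp_n$ converge uniformly. For a large $R\geq R_0(M)$, independent of $n$, let
\begin{equation*}
\Omega\coloneqq\{\zeta\in\Omega_K:|\zeta|>R\}.
\end{equation*}
In $\Omega$, Lemma~\ref{lem_Bounded} and Corollary~\ref{cor_N} apply to $p_n$, and Lemma~\ref{lem_Tame} applies to $u_n$, all with constants independent of $n$. For large $R$ the matrices $W^{p_n}$, $N^{p_n}$ and their inverses are uniformly bounded in $\Omega$. Until Step~5 we drop the index $n$ and evaluate $\Phi$, $N$ and $\theta$ at $(t_n,x_n)$. The letter $C$ denotes constants independent of $n$.

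\medskip

\noindent\textit{Step 2: Comparison of the Weyl solutions.} Let $v_-$ and $v_+$ be the Weyl solutions for $p(0,\cdot)$ whose values at $x=0$ are the columns of $W^p$. Write $m_\pm^p$ and $m_\pm^q$ for the Weyl functions at time $0$. On $[-L,L]$ the two potentials agree, and for large $R$ we have $|m_+^qm_-^p|\leq\frac12$ there. Hence on this interval the Weyl solution for $q$ at $+\infty$ is a multiple of $v_++c_+v_-$, where
\begin{equation}\label{Eq_c}
c_+=\frac{v_{+,2}(y)}{v_{-,1}(y)}\cdot\frac{m_+^q(y)-m_+^p(y)}{1-m_+^q(y)m_-^p(y)}\quad\text{for every }y\in[-L,L].
\end{equation}
The choice $y=0$ shows that $c_+$ is holomorphic in $\Omega$. For $y=L$ the first factor has modulus at most $e^{-\eta L}$. The second factor is uniformly bounded, and it is $O(|\zeta|^{-2})$ if $\eta\leq\frac{|\xi|}2$, because then \eqref{Eq_Asymptotics} holds for both potentials. If $\eta>\frac{|\xi|}2$, then $|\zeta|\leq3\eta$ and $e^{-\eta L/2}\leq C|\zeta|^{-2}$. In the same way, using $y=-L$, the Weyl solution for $q$ at $-\infty$ is a multiple of $v_-+c_-v_+$, and we obtain
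\begin{equation}\label{Eq_c_estimate}
|c_\pm(\zeta)|\leq C|\zeta|^{-2}e^{-\eta L/2},\quad\zeta\in\Omega.
\end{equation}
Enlarging $R$, we may assume $|c_\pm|\leq\frac12$. At $x=0$ the relation between the Weyl solutions reads
\begin{equation}\label{Eq_Connection}
W^p(I+\Gamma)=W^q\Delta,\qquad\Gamma\coloneqq\begin{pmatrix}0&c_+\\c_-&0\end{pmatrix},
\end{equation}
where $\Delta=\operatorname{diag}(1+c_-m_+^p(0),1+c_+m_-^p(0))=I+O(|\zeta|^{-3})$.

\medskip

\noindent\textit{Step 3: A $\dbar$-equation.} Let $h:\R\to[0,1]$ be smooth, with $h=0$ on $(-\infty,\frac32]$ and $h=1$ on $[2,\infty)$. The function
\begin{equation*}
\chi(\zeta)\coloneqq h\big(|\xi|/K\big)\,h\big(|\xi|\eta\big)\,h\big(|\zeta|/R\big)
\end{equation*}
is smooth and has its support in $\Omega$. For $\eta\geq0$ define
\begin{equation*}
B\coloneqq W^p(I+\chi\Gamma)(W^p)^{-1}(\Phi^p)^{-1},
\end{equation*}
understood as $(\Phi^p)^{-1}$ outside $\Omega$, and for $\eta<0$ put $B(\zeta)\coloneqq(B(\overline\zeta)^*)^{-1}$. By \eqref{Eq_Symmetry}, $B$ is smooth and invertible on $\C$, and $B(\zeta)B(\overline\zeta)^*=I$. Since $\Phi^q$ is entire, $G\coloneqq\Phi^qB$ satisfies
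\begin{equation*}
\dbar G=GD,\qquad D\coloneqq B^{-1}\dbar B.
\end{equation*}
We have $D(\zeta)=-D(\overline\zeta)^*$. With $\widetilde\Gamma\coloneqq e^{-i\theta\sigma_3}\Gamma e^{i\theta\sigma_3}$, \eqref{Eq_WN} and \eqref{Eq_Connection} give in $\Omega$
\begin{align}
D&=(\dbar\chi)\,N^p(I+\chi\widetilde\Gamma)^{-1}\widetilde\Gamma(N^p)^{-1},\label{Eq_D}\\
G&=N^q\Delta(I+\widetilde\Gamma)^{-1}(I+\chi\widetilde\Gamma)(N^p)^{-1}.\label{Eq_G}
\end{align}
If $\zeta\in\Omega$ and $\chi(\zeta)<1$, then $|\xi|<2K$ or $|\xi|\eta<2$ or $|\zeta|<2R$. In each case
\begin{equation*}
|e^{\pm2i\theta}|\leq e^{2\eta X+8|\xi|\eta T}\leq Ce^{(2X+16KT)\eta}=Ce^{\eta L/2},
\end{equation*}
and hence $\|\widetilde\Gamma\|\leq C|\zeta|^{-2}$ by \eqref{Eq_c_estimate}. Since $\det(I+\chi\widetilde\Gamma)=1-\chi^2c_+c_-$ has modulus at least $\frac34$, we conclude
\begin{equation}\label{Eq_Majorant}
\|D(\zeta)\|\leq C|\zeta|^{-2}|\dbar\chi(\zeta)|,\quad\eta\geq0.
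\end{equation}
Outside a compact set, $\dbar\chi$ is bounded on $\{|\xi|\leq2K\}$, is $O(|\xi|)$ on $\{1\leq|\xi|\eta\leq2\}$, and vanishes elsewhere. So $D$ has a majorant in $L^1(\C)\cap L^\infty(\C)$ which is independent of $n$.

\medskip

\noindent\textit{Step 4: A formula for $q-p$.} In this step $n$ is fixed and the bounds may depend on it. Since $q$ is regular, Corollary~\ref{cor_N} applies to $q$ for large $\zeta\in\Omega$. By \eqref{Eq_G} and the bound on $\widetilde\Gamma$, the function $G$ is bounded in $\Omega$. As $|\det G|\geq\frac34$ and $G(\overline\zeta)^*=G(\zeta)^{-1}$, it is also bounded in the mirror image of $\Omega$.

Let $\Sigma$ be the closed set which remains. There $G=\Phi^q(\Phi^p)^{-1}$ is holomorphic, of growth at most $e^{O(|\zeta|^2)}$, and bounded on $\partial\Sigma$. Every $\zeta\in\Sigma$ satisfies $|\xi|\leq K$ or $|\eta|\leq1$ or $|\zeta|\leq R$, so that $\Re\zeta^4\geq\frac12|\zeta|^4-C$ on $\Sigma$. The maximum principle for $e^{-\varepsilon\zeta^4}G$ and the limit $\varepsilon\to0^+$ show that $G$ is bounded on $\Sigma$, and hence on $\C$.

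With the operator $\mathcal K_D$ from Lemma~\ref{lem_Dbar}, the function $G-\mathcal K_DG$ is therefore bounded and entire, and hence constant. Far out on the ray $\arg\zeta=\frac\pi4$ we have $\chi=1$ and $G=N^q\Delta(N^p)^{-1}$. Corollary~\ref{cor_N} gives $G\to I$ and $2i\zeta G_{12}\to q-p$ on this ray. In particular, the constant is $I$. The distance of a large $\zeta$ on the ray from the support of $D$ is at least $\frac{|\zeta|}2$, so dominated convergence yields
\begin{equation}\label{Eq_Representation}
G-\mathcal K_DG=I,\qquad q(t_n,x_n)-p(t_n,x_n)=\frac{2i}\pi\int_\C(GD)_{12}\,dA,
\end{equation}
where $dA$ is the area measure.

\medskip

\noindent\textit{Step 5: The limit $n\to\infty$.} Fix $\zeta\in\Omega$. The numbers $m_+^{u_n}(0,\zeta)$ are bounded, and each of their limit points defines a solution for the potential $u=\lim u_n$. By Fatou's lemma this solution satisfies \eqref{Eq_Weighted}. Since $u$ is bounded, it is a Weyl solution, and so the limit point is unique. The same argument applies to $m_-^{u_n}$, and also to $m_\pm^{\omega u_n}$ if one uses the exponential decay in Lemma~\ref{lem_Bounded}.

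By Vitali's theorem and \eqref{Eq_c} with $y=0$, the matrices $W^{p_n}$ and $\Gamma_n$ converge locally uniformly in $\Omega$. Also $\Phi^{p_n}(t_n,x_n,\cdot)$ converges locally uniformly in $\C$. Hence $B_n$ converges locally uniformly, with its derivatives, to a smooth $B_\infty$ with $B_\infty(\zeta)B_\infty(\overline\zeta)^*=I$. By \eqref{Eq_Majorant}, $D_n\to D_\infty\coloneqq B_\infty^{-1}\dbar B_\infty$ in $L^1\cap L^3$, and $D_\infty$ is bounded. Lemma~\ref{lem_Dbar} shows that $1-\mathcal K_{D_n}$ converges in norm to an invertible operator. Thus $G_n$ converges uniformly, and \eqref{Eq_Representation} proves \eqref{Eq_Claim}.
\end{proof}

Taking $F(x)=e^{iax}$ we obtain the persistence of superoscillations.

\begin{cor}\label{cor_Focusing}
Let $\lambda<0$ and let $(F_n)_n$ be tame and superoscillating with limit $e^{iaz}$. Then regular solutions of \eqref{Eq_NLS} on $[-T,T]$ with initial values $F_n$ satisfy
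\begin{equation}\label{Eq_Persistence}
\lim_{n\to\infty}\Psi_n(t,x)=e^{iax-i(a^2+\lambda)t}
\end{equation}
uniformly on compact sets. If the $F_n$ are periodic or square integrable, then the solutions are global and \eqref{Eq_Persistence} holds locally uniformly on $\R^2$.
\end{cor}

We now verify the hypotheses for three families which are superoscillating by \cite{BCSS23}. In each case $a>1$. Note that a sequence is tame if $F_n'/F_n$ and its first three derivatives are uniformly bounded on $\R$.

\begin{bsp}\label{bsp_Standard}\normalfont
The functions \eqref{Eq_Standard} are periodic, and $F_n'(x)/F_n(x)=f(\frac xn)$ with the smooth periodic function $f=(ia\cos-\sin)/(\cos+ia\sin)$. Hence they are tame, and \eqref{Eq_Persistence} holds on $\R^2$.
\end{bsp}

\begin{bsp}\normalfont
Berry's functions \cite{B16}, \cite[Section 3]{BCSS23} are square integrable. They can be written as
\begin{equation*}
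F_\delta(z)=\frac2\delta e^{-\frac1\delta}\sinc\sqrt{z^2-\frac{2iaz}\delta-\frac1{\delta^2}}=2e^{-\frac1\delta}\frac{\sinh(s/\delta)}s,
\end{equation*}
where $s^2=(1+i\nu_+w)(1+i\nu_-w)$, $w=\delta z$ and $\nu_\pm=a\pm\sqrt{a^2-1}$. Let $0<\delta\leq1$ and $|\Im z|\leq\frac1{2\nu_+}$. Both factors of $s^2$ then have real part at least $\frac12$. The principal root therefore satisfies $\Re s\geq\frac12$ and $|s|\geq c(1+|w|)$, and so
\begin{equation*}
\frac{F_\delta'}{F_\delta}=\frac{ia-w}s\Big(\coth\frac s\delta-\frac\delta s\Big)
\end{equation*}
is bounded in the strip, uniformly in $\delta$. By Cauchy's estimates the family is tame, and \eqref{Eq_Persistence} holds as $\delta\to0^+$.
\end{bsp}

\begin{bsp}\normalfont
Let $F_n$ be the combination of plane waves with frequencies $1-\frac{2j}n$, $j=0,\dots,n$, for which $F_n^{(l)}(0)=(ia)^l$ for $l\leq n$. Its coefficients are real and bounded by $(e(1+a))^n$; see \cite[Corollary 4.2 and Remark 4.3]{BCSS23}. The function $e^{-ix}(F_n'-iaF_n)$ is a polynomial of degree at most $n$ in $e^{-2ix/n}$ which vanishes to order $n$ at $x=0$. Hence
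\begin{equation}\label{Eq_Lagrange}
F_n'-iaF_n=\gamma_n\sin^n\tfrac xn,\qquad|\gamma_n|\leq C_1^n.
\end{equation}
By periodicity and symmetry it suffices to check \eqref{Eq_Tame} for $0<x\leq\frac{\pi n}2$. Put $s=\sin\frac xn$, $f(y)=e^{-iay}\sin^n\frac yn$ and $g(y)=f'(y)/f(y)=\cot\frac yn-ia$. Then
\begin{equation*}
e^{-iax}F_n(x)-1=\gamma_n\int_0^xf\,dy=\gamma_n\bigg(\frac{f(x)}{g(x)}+\int_0^x\frac{fg'}{g^2}dy\bigg).
\end{equation*}
We have $|f(x)/g(x)|\geq s^{n+1}/a$ and $|g'/g^2|\leq\frac1n$. So the last integral is bounded by $s^{n+1}\int_0^1\tau^n(1-\tau^2)^{-1/2}d\tau=o(1)s^{n+1}$, and $|\gamma_n|s^{n+1}\leq2a(1+|F_n(x)|)$ for large $n$. The derivatives of order at most $3$ of $\gamma_n\sin^n\frac xn$ are $O(|\gamma_n|s^{n-3})$. This is $O(1+|F_n(x)|)$ if $s\geq1/C_1$ and $O(1)$ otherwise. By \eqref{Eq_Lagrange} the sequence is tame, and \eqref{Eq_Persistence} holds on $\R^2$.
\end{bsp}

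\section{Breakdown caused by a single zero}\label{sec_Zero}

The functions in this section are
\begin{equation}\label{Eq_Modified}
\widetilde F_n(z)\coloneqq\Big(\cos\frac zn+ia\sin\frac zn\Big)^{n-1}\cos\frac zn,\quad a>1.
\end{equation}
They have the same frequencies as the functions $F_n$ in \eqref{Eq_Standard}. From $|\cos w+ia\sin w|\leq e^{a|w|}$ we get $|\widetilde F_n(z)-F_n(z)|\leq\frac an|z|e^{a|z|}$, so they are superoscillating with limit $e^{iaz}$. They are not tame, because at $\frac{\pi n}2$ they vanish with slope of modulus $a^{n-1}/n$. We show that this zero acts as a mirror for the Zakharov--Shabat system. The mechanism is a diabatic Landau--Zener transition, and the conservation law in \eqref{Eq_Spin} below is that of the associated Heisenberg spin chain \cite{ZT79}.

\begin{satz}\label{satz_Zero}
Let $\lambda<0$ and let $\Psi_n$ be the periodic solutions of \eqref{Eq_NLS} with initial values \eqref{Eq_Modified}. Then
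\begin{equation*}
\lim_{n\to\infty}\ \sup\big\{|\Psi_n(t,x)|:0\leq t\leq\pi n^{-3},\ 0\leq x\leq1\big\}=\infty.
\end{equation*}
\end{satz}

\begin{proof}
Let $\Xi\coloneqq n^4$ and $\xi\in[\Xi,2\Xi]$. By \eqref{Eq_Symmetry}, $v\coloneqq\Phi^q(t,x,\xi)(1,0)^\top$ is a unit vector. For $s\coloneqq|v_1|^2-|v_2|^2$ and $Z\coloneqq2v_1\overline v_2$, \eqref{Eq_Lax} gives $s_t=4\xi\Re(\overline qZ)+2\Im(\overline q_xZ)$ and
\begin{equation}\label{Eq_Spin}
s_x=2\Re(\overline qZ),\qquad Z_x=-2i\xi Z-2qs,\qquad s_t=\partial_x\big(4\xi s+2\Im(\overline qZ)\big).
\end{equation}

\noindent\textit{Step 1.} We have $s(0,0)=1$, and we claim that $s(0,\pi n)\to-1$ uniformly in $\xi$. Write
\begin{equation*}
q(0,x)=r(x)e^{i\vartheta(x)},\qquad\vartheta(x)=(n-1)\arg\Big(\cos\frac xn+ia\sin\frac xn\Big).
\end{equation*}
Then $\vartheta'$ and $\vartheta''$ are uniformly bounded, and $r$ is real, positive on $[0,x_0)$ and negative on $(x_0,\pi n]$, where $x_0=\frac{\pi n}2$. With $A\coloneqq a^n/n$ we have $|r|\geq cA|x-x_0|$ and $|r'|\leq CA$ for $|x-x_0|\leq1$. At $t=0$ put $S_1+iS_2\coloneqq e^{-i\vartheta}Z$ and $\widetilde\xi\coloneqq\xi+\frac{\vartheta'}2$. By \eqref{Eq_Spin},
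\begin{equation*}
S_2'=-2\widetilde\xi S_1,\qquad s'=2rS_1,\qquad\Big(S_2+\frac{\widetilde\xi}rs\Big)'=\Big(\frac{\widetilde\xi}r\Big)'s.
\end{equation*}
For $n^{-5}\leq|x-x_0|\leq1$, the function $\widetilde\xi/r$ and its derivative are $O(n^{14}/A)$. For $|x-x_0|\leq n^{-5}$ we use $S_2'=O(n^4)$. Together this gives
\begin{equation}\label{Eq_Crossing}
S_2(x_0+1)-S_2(x_0-1)\to0.
\end{equation}
On $[0,x_0-1]$ and on $[x_0+1,\pi n]$ we have $|\cos\frac xn|\geq\frac cn$. Hence, as in Example~\ref{bsp_Standard}, $q(0,\cdot)$ is $\beta$-tame there with $\beta$ independent of $n$. Lemma~\ref{lem_Adiabatic} gives $(v^*Pv)'=O(\Xi^{-3})$ and $P-E=O(\Xi^{-1})$. So on each of these two intervals the function
\begin{equation*}
v^*Ev=\frac{\xi s+rS_2}{\sqrt{\xi^2+r^2}}
\end{equation*}
changes by $o(1)$. It equals $s+o(1)$ at $0$ and at $\pi n$, it equals $S_2+o(1)$ at $x_0-1$, and it equals $-S_2+o(1)$ at $x_0+1$. With \eqref{Eq_Crossing} the claim follows.

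\medskip

\noindent\textit{Step 2.} Let $T_n\coloneqq\pi n/\Xi$, and suppose that $|q|\leq M$ on $[0,T_n]\times[0,1]$ for infinitely many $n$. Since $q(t,x+\pi n)=(-1)^nq(t,x)$, this bound holds for $x\in[y,y+1]$, where $y\in\{0,\pi n\}$. The vector $\widetilde v\coloneqq e^{i\xi x\sigma_3}v$ satisfies $\widetilde v_x=Y_x\widetilde v$ with
\begin{equation*}
Y(x)\coloneqq\int_y^x\begin{pmatrix}0&qe^{2i\xi x'}\\-\overline qe^{-2i\xi x'}&0\end{pmatrix}dx'.
\end{equation*}
Integration by parts gives $|\widetilde v(x)-\widetilde v(y)|\leq\|Y(x)\|+M\int_y^{y+1}\|Y\|dx'$, and Plancherel's theorem gives $\int_\R\|Y(x)\|^2d\xi\leq\pi M^2$. Denoting the mean over $\xi\in[\Xi,2\Xi]$ by $\langle\,\cdot\,\rangle$, we obtain
\begin{equation}\label{Eq_Mean}
\big\langle|s(t,x)-s(t,y)|\big\rangle\leq C\Xi^{-1/2},\quad x\in[y,y+1],\ t\in[0,T_n].
\end{equation}
Fix $0\leq\phi\in C_c^\infty(0,1)$ with $\int\phi=1$, and let $\mathfrak s_y(t)\coloneqq\int\phi(x-y)s(t,x)dx$. From \eqref{Eq_Spin}, \eqref{Eq_Mean} and $\int\phi'=0$ it follows that $\langle|\partial_t\mathfrak s_y|\rangle\leq C\Xi^{1/2}$. Since $T_n\Xi^{1/2}=\pi/n$, Step~1 and \eqref{Eq_Mean} show that
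\begin{equation*}
\big\langle|\mathfrak s_0(t)-1|\big\rangle+\big\langle|\mathfrak s_{\pi n}(t)+1|\big\rangle\to0\quad\text{uniformly for }t\in[0,T_n].
\end{equation*}
Finally, let $\alpha$ be the compactly supported primitive of $\phi-\phi(\cdot-\pi n)$. Then $\alpha\geq0$ and $\int\alpha=\pi n$, and \eqref{Eq_Spin} yields
\begin{equation*}
\frac d{dt}\Big\langle\int_\R\alpha s\,dx\Big\rangle=-\big\langle4\xi(\mathfrak s_0-\mathfrak s_{\pi n})\big\rangle+O(M)=-(12+o(1))\Xi.
\end{equation*}
Thus $\langle\int\alpha s\rangle$ decreases by $(12+o(1))\pi n$ on $[0,T_n]$. This is impossible, because $|\int\alpha s|\leq\pi n$.
\end{proof}

\section{Breakdown of all superoscillations in the defocusing case}\label{sec_Defocusing}

In this section $\kappa=1$. We use a virial argument of Morawetz type. With the usual mass and momentum densities it would require control of $q_x$ near the interval of observation. We therefore replace them by densities built from the Weyl function at the point $\zeta=\frac i2$. The use of such microscopic conservation laws follows B.~Harrop-Griffiths, R.~Killip and M.~Vi\c san \cite{HKV24}. What we need is a lower bound for the momentum flux which holds without any smallness assumption.

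\begin{lem}\label{lem_Conservation}
Let $q$ be a regular solution on $[0,T]$. Then $m(t,x)\coloneqq m_+^{q(t,\cdot)}(x,\frac i2)$ exists and $\sup|m|<1$. The real functions $\rho\coloneqq\frac{|m|^2}{1-|m|^2}$ and $g_1,g_2$, where $g=g_1+ig_2\coloneqq\overline qm$, satisfy
\begin{gather}
\partial_t\rho=2\partial_x\big((1+\rho)g_2\big),\qquad\partial_tg_2=\partial_x\Pi,\label{Eq_Conservation}\\
\Pi\coloneqq2|q|^2+2g_1-g_1^2+g_2^2-\partial_xg_1\geq3g_2^2+\rho^2-\tfrac12\partial_x^2\log(1+\rho),\label{Eq_Flux}\\
\frac{|q|^2}{1+\rho}+2g_2^2=\partial_xg_1-g_1-\Re(\overline q_xm).\label{Eq_Static}
\end{gather}
\end{lem}

\begin{proof}
For $\zeta=\frac i2$ the Riccati equation is $m_x=m+q-\overline qm^2$, and it implies
\begin{equation}\label{Eq_Modulus}
\partial_x|m|^2=2|m|^2+2g_1(1-|m|^2).
\end{equation}
Choose $r_0<1$ with $r_0>(1-r_0^2)\sup|q|$. The disc $|m|\leq r_0$ is invariant for decreasing $x$. As in Lemma~\ref{lem_Bounded}, for each $t$ there is a solution on $\R$ with values in this disc. For the corresponding $v$, the positive function $w\coloneqq|v_2|^2-|v_1|^2$ satisfies $w_x=-|v|^2$, so $v$ is a Weyl solution. We may therefore choose $v(t,x)$ as a solution of both equations in \eqref{Eq_Lax}. Then $w_t=-4g_2|v_2|^2$, and
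\begin{align*}
\partial_x\log w&=-1-2\rho,&\partial_t\log w&=-4(1+\rho)g_2,\\
\partial_x\log v_2&=g-\tfrac12,&\partial_t\log v_2&=i\big(|q|^2+g-\overline q_xm-\tfrac12\big).
\end{align*}
The Riccati equation also gives $g_x=\overline q_xm+g+|q|^2-g^2$. The real part of this identity is \eqref{Eq_Static}. Using it to eliminate $\overline q_xm$ and equating mixed derivatives, we obtain \eqref{Eq_Conservation}.

By \eqref{Eq_Modulus} we have $\rho_x=2(1+\rho)(g_1+\rho)$, that is, $g_1=\frac12\partial_x\log(1+\rho)-\rho$. Hence
\begin{equation*}
\Pi+\tfrac12\partial_x^2\log(1+\rho)=2|q|^2+2g_1-g_1^2+g_2^2+2(1+\rho)(g_1+\rho).
\end{equation*}
If $m=0$, the right hand side is $2|q|^2$ and $\rho=g_2=0$. Otherwise $|q|^2=(1+\frac1\rho)|g|^2$, and the right hand side equals
\begin{equation*}
\Big(1+\frac2\rho\Big)(g_1+\rho)^2+\Big(3+\frac2\rho\Big)g_2^2+\rho^2.
\end{equation*}
This proves \eqref{Eq_Flux}.
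\end{proof}

In the following, $I$ is a nonempty bounded open interval and $b(x)\coloneqq(1+x^4)^{-1}$. Note that $|b'|+|b''|\leq Cb$. The functions in Lemma~\ref{lem_Conservation} are bounded, which justifies the integrations by parts below.

\begin{lem}\label{lem_Virial}
Let $q$ be a regular solution on $[0,T]$, and let $\tau\in C^1[0,T]$ satisfy $0<\tau\leq1$ on $(0,T)$ and $\tau(T)=0$. Then, with $C$ depending only on $I$,
\begin{equation*}
\int_0^T\!\!\int_\R\tau b(g_2^2+\rho^2)\,dx\,dt\leq C\tau(0)\Big(\int_\R bg_2(0,x)^2dx\Big)^{1/2}+C\int_0^T\Big(1+\frac{\tau'^2}\tau+\int_I|q|^2dx\Big)dt.
\end{equation*}
\end{lem}

\begin{proof}
Choose $\phi\in C_c^\infty(I)$ with $\int\phi=\int b$, and let $\alpha(x)\coloneqq\int_{-\infty}^x(\phi-b)dy$. Then $|\alpha(x)|\leq C(1+|x|)^{-3}$, so $\alpha^2/b$ is integrable. By \eqref{Eq_Conservation},
\begin{equation}\label{Eq_Virial}
\int_\R b\,\Pi\,dx=\frac d{dt}\int_\R\alpha g_2\,dx+\int_\R\phi\,\Pi\,dx.
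\end{equation}
The inequality in \eqref{Eq_Flux} and $0\leq\log(1+\rho)\leq\rho$ give $\int b\Pi\geq\int b(3g_2^2+\frac12\rho^2)-C$. The definition of $\Pi$, one integration by parts and $|g|\leq|q|$ give $\int\phi\Pi\leq C+C\int_I|q|^2$. Moreover,
\begin{equation*}
\Big|\int_\R\alpha g_2\,dx\Big|\leq C\Big(\int_\R bg_2^2\,dx\Big)^{1/2},\qquad\Big|\tau'\int_\R\alpha g_2\,dx\Big|\leq\tau\int_\R bg_2^2\,dx+C\frac{\tau'^2}\tau.
\end{equation*}
The assertion follows if we multiply \eqref{Eq_Virial} by $\tau$ and integrate by parts in $t$.
\end{proof}

\begin{satz}\label{satz_Observability}
Let $\lambda>0$ and $k_0>0$. There is $C=C(\lambda,k_0,I)$ such that for every $F$ of the form \eqref{Eq_Bandlimited}, every $0<T\leq1$ and every regular solution $\Psi$ of \eqref{Eq_NLS} on $[0,T]$,
\begin{equation}\label{Eq_Observability}
\int_\R\frac{|F(x)|}{1+x^4}dx\leq C\bigg(\frac1T+\int_0^T\!\!\int_I|\Psi(t,x)|^2dx\,dt\bigg).
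\end{equation}
\end{satz}

\begin{proof}
Let $u=q(0,\cdot)$, $A\coloneqq\int b|u|$ and $\mathcal O\coloneqq\int_0^T\int_I|q|^2$. We have $u'=u*\varphi'$ for any Schwartz function $\varphi$ with $\int\varphi(x)e^{-ikx}dx=1$ on $[-k_0,k_0]$. Since $b(x)\leq Cb(y)(1+|x-y|)^4$, it follows that $\int b|u'|\leq CA$. Integrating \eqref{Eq_Static} against $b$ at $t=0$, we obtain
\begin{equation}\label{Eq_Initial}
\int_\R b\Big(\frac{|u|^2}{1+\rho}+2g_2^2\Big)dx\leq C\int_\R b(|u|+|u'|)dx\leq CA.
\end{equation}
The Cauchy--Schwarz inequality then gives $A^2\leq CA\int b(1+\rho)$, that is,
\begin{equation}\label{Eq_Lower}
A\leq C\int_\R b\,\big(1+\rho(0,x)\big)dx.
\end{equation}
Take $\tau(t)=(1-\frac tT)^2$, so that $\tau'^2/\tau=4/T^2$. By Lemma~\ref{lem_Virial} and \eqref{Eq_Initial},
\begin{equation*}
\mathcal E\coloneqq\int_0^T\!\!\int_\R\tau b(g_2^2+\rho^2)\,dx\,dt\leq C\Big(\sqrt A+\frac1T+\mathcal O\Big).
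\end{equation*}
On the other hand, the first equation in \eqref{Eq_Conservation} yields
\begin{equation*}
\int_\R b\rho(0,x)dx=\int_0^T\!\!\int_\R\big(-\tau'b\rho+2\tau b'(1+\rho)g_2\big)dx\,dt\leq C\Big(\mathcal E+\frac1T\Big).
\end{equation*}
Together with \eqref{Eq_Lower} this gives $A\leq C(\sqrt A+\frac1T+\mathcal O)$. Since $\frac1T\geq1$, \eqref{Eq_Observability} follows.
\end{proof}

The next corollary needs no assumption on the sequence beyond Definition~\ref{defi_Super}.

\begin{cor}\label{cor_Defocusing}
Let $\lambda>0$ and $T>0$, let $(F_n)_n$ be any superoscillating sequence, and let $\Psi_n$ be regular solutions of \eqref{Eq_NLS} on $[0,T]$ with initial values $F_n$. Then for every interval $I$ as above
\begin{equation*}
\lim_{n\to\infty}\int_0^T\!\!\int_I|\Psi_n(t,x)|^2dx\,dt=\infty.
\end{equation*}
In particular, no subsequence converges uniformly, or in $L^2$, on $[0,T]\times I$.
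\end{cor}

\begin{proof}
We may assume $T\leq1$, and by \eqref{Eq_Observability} it suffices to show that $\int b|F_n|\to\infty$. Choose a Schwartz function $f$ such that $\int f(x)e^{ikx}dx$ vanishes for $|k|\leq k_0$ and equals $1$ for $k=a$. Then $\int fF_n=0$ for all $n$. Suppose that $\int b|F_n|$ is bounded along a subsequence. Since $f/b$ vanishes at infinity and $F_n(x)\to e^{iax}$ locally uniformly, we get $\int fF_n\to1$ along this subsequence, a contradiction.
\end{proof}

For the standard example the breakdown is exponentially fast, and it is not repaired at later times.

\begin{cor}\label{cor_Standard}
Let $\lambda>0$ and let $\Psi_n$ be the periodic solutions with initial values \eqref{Eq_Standard}. There are $c,C>0$ such that, with $T_n\coloneqq Cn^4a^{-n}$ and for large $n$,
\begin{equation}\label{Eq_Early}
\int_0^{T_n}\!\!\int_I|\Psi_n|^2dx\,dt\geq cn^{-4}a^n.
\end{equation}
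Moreover, for all $0\leq T_1<T_2$,
\begin{equation}\label{Eq_Rate}
\lim_{n\to\infty}\bigg(\int_{T_1}^{T_2}\!\!\int_I|\Psi_n|^2dx\,dt\bigg)^{1/n}=a^2.
\end{equation}
\end{cor}

\begin{proof}
From $|F_n(x)|^2=(a^2-(a^2-1)\cos^2\frac xn)^n$ we see that $|F_n|\geq ca^n$ for $|x-\frac{\pi n}2|\leq1$. Thus $\int b|F_n|\geq cn^{-4}a^n$, and \eqref{Eq_Early} follows from \eqref{Eq_Observability} if $C$ is large.

The upper bound in \eqref{Eq_Rate} follows from $|F_n|\leq a^n$ and the conservation of mass over one period. For the lower bound, note that $\rho$ is $2\pi n$-periodic by the uniqueness of Weyl solutions. By \eqref{Eq_Conservation} its integral over a period is constant in time. Using $\sum_{j\in\mathbb Z}b(x+2\pi nj)\leq C$ and \eqref{Eq_Lower}, we get for all $t\geq0$ and large $n$
\begin{equation*}
\int_\R b\rho(t,x)dx\geq\frac c{n^4}\int_0^{2\pi n}\rho(0,x)dx\geq\frac c{n^4}\int_\R b\rho(0,x)dx\geq\frac{ca^n}{n^8}.
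\end{equation*}
Hence $\int b\rho^2\geq cn^{-16}a^{2n}$. Now apply Lemma~\ref{lem_Virial} to $q(T_1+\cdot,\cdot)$ with $T=T_2-T_1$ and $\tau(t)=\sin^2\frac{\pi t}T$. This gives $\int_{T_1}^{T_2}\int_I|\Psi_n|^2\geq cn^{-16}a^{2n}$ for large $n$.
\end{proof}

\appendix

\section{}

Here we prove the two auxiliary results used in Sections~\ref{sec_Weyl}--\ref{sec_Zero}. The first one adapts the superadiabatic recursion of G.~Nenciu \cite{N93} to the matrix $U$ with $\kappa=-1$.

\begin{lem}\label{lem_Adiabatic}
Let $u$ be $\beta$-tame on an interval, $|\xi|\geq1$ and $0\leq\eta\leq\frac{|\xi|}2$. With the principal square root, put
\begin{equation*}
\Lambda\coloneqq\sqrt{\xi^2+|u|^2},\qquad\mu\coloneqq\sgn(\xi)\sqrt{\zeta^2+|u|^2},\qquad E\coloneqq\frac{iU}\mu=\frac1\mu\begin{pmatrix}\zeta&iu\\-i\overline u&-\zeta\end{pmatrix}.
\end{equation*}
There is a traceless matrix $P(x,\zeta)$, of class $C^1$ in $x$ and Hermitian for $\eta=0$, such that with $C=C(\beta)$
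\begin{equation}\label{Eq_Adiabatic}
\|P-E\|\leq C\frac{1+|u|}{\Lambda^2}\leq\frac{2C}\Lambda,\qquad\|P'-[U,P]\|\leq\frac C{\Lambda^3}.
\end{equation}
\end{lem}

\begin{proof}
We have $\frac34\Lambda^2\leq\Re\mu^2\leq|\mu|^2\leq\frac54\Lambda^2$ and $E^2=I$. For traceless matrices let $(X,Y)\coloneqq\frac12\tr(XY)$, so that $XY+YX=2(X,Y)I$. Define $P_0\coloneqq E$ and
\begin{equation*}
P_j\coloneqq\frac i{2\mu}EP_{j-1}'-\frac12\sum_{l=1}^{j-1}(P_l,P_{j-l})E,\quad j=1,2,3.
\end{equation*}
We show by induction that $P_j$ is traceless, $[U,P_j]=P_{j-1}'$ and $(E,P_j')=0$. Note that $(E,P_0')=0$, because $(E,E)=1$. If $(E,P_{j-1}')=0$, then $P_{j-1}'$ anticommutes with $E$. So $EP_{j-1}'$ is traceless, and $U=-i\mu E$ gives $[U,P_j]=P_{j-1}'$. By construction $\sum_{l=0}^j(P_l,P_{j-l})=0$, and differentiating this identity yields
\begin{equation*}
0=(P_j',E)+\sum_{l=1}^j\big([U,P_l],P_{j+1-l}\big).
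\end{equation*}
The sum vanishes since $([U,X],Y)$ is antisymmetric in $X$ and $Y$. This completes the induction. For $\eta=0$ the same induction shows that each $P_j$ is Hermitian.

Thus $P\coloneqq P_0+\dots+P_3$ satisfies $P'-[U,P]=P_3'$. By \eqref{Eq_Tame}, the derivatives of order at most $4$ of $U$, $\mu^2$ and $\mu^{-1}$ are $O(\Lambda)$, $O(\Lambda^2)$ and $O(\Lambda^{-1})$, respectively. Hence $\|P_j^{(k)}\|\leq C\Lambda^{-j}$ for $j+k\leq4$. Finally $\|E'\|\leq C(1+|u|)/\Lambda$, so that $\|P_1\|\leq C(1+|u|)/\Lambda^2$. This proves \eqref{Eq_Adiabatic}.
\end{proof}

The second result is a $\dbar$-version of the vanishing lemma of X.~Zhou \cite{Z89}.

\begin{lem}\label{lem_Dbar}
For a matrix function $D\in L^1(\C)\cap L^\infty(\C)$ define
\begin{equation*}
(\mathcal K_DH)(\zeta)\coloneqq\frac1\pi\int_\C\frac{H(w)D(w)}{\zeta-w}\,dA(w)
\end{equation*}
on the space of bounded continuous functions $H:\C\to\C^{2\times2}$. Then $\mathcal K_D$ is compact, $\|\mathcal K_D\|\leq C(\|D\|_{L^1}+\|D\|_{L^3})$, the function $\mathcal K_DH$ vanishes at infinity, and $\dbar\mathcal K_DH=HD$. If, in addition, $D=B^{-1}\dbar B$ for a smooth $B$ with $B(\zeta)B(\overline\zeta)^*=I$, then $1-\mathcal K_D$ is invertible.
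\end{lem}

\begin{proof}
The kernel $\frac1{\pi w}$ is a fundamental solution of $\dbar$, and it is the sum of a bounded function and a function in $L^{3/2}$. This gives the differential equation and the norm estimate. If $D$ has compact support, the functions $\mathcal K_DH$ with $\|H\|\leq1$ are equicontinuous and uniformly $O(|\zeta|^{-1})$, so $\mathcal K_D$ is compact. Compactness and decay for general $D$ follow by approximation.

By the Fredholm alternative it remains to show that $H=\mathcal K_DH$ implies $H=0$. Such an $H$ vanishes at infinity and satisfies $\dbar H=HD$. Hence $Y\coloneqq HB^{-1}$ is entire, and so is
\begin{equation*}
Y(\zeta)Y(\overline\zeta)^*=H(\zeta)H(\overline\zeta)^*.
\end{equation*}
This function vanishes at infinity and is therefore zero. For real $\zeta$ we get $Y(\zeta)Y(\zeta)^*=0$. Thus $Y$ vanishes on $\R$, and hence everywhere.
\end{proof}

\end{document}
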